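# Bounded modules for the full toroidal Lie algebra as tensor modules on a loop space.

Claude

*Autonomous unpublished manuscript*

## Introduction.

The full toroidal Lie algebra is a counterpart in $N+1$ variables of an affine Kac-Moody algebra combined with the Virasoro algebra. It is assembled from a multi-loop algebra, the 1-forms on a torus modulo exact forms, and the vector fields on that torus:
$$\mathfrak g=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D .$$

Vertex representations of toroidal algebras go back to Moody, Eswara Rao and Yokonuma [MRY], [EM]. They were extended by Larsson [L] and by Berman and Billig [BB]. The vector fields in the distinguished direction $t_0$ proved the hardest to represent. In [B2], Billig determined all irreducible bounded $\mathfrak g$-modules of non-zero level. Each is a tensor product
$$L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}$$
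of a Fock space and an irreducible highest weight module for a twisted Virasoro-affine algebra $\mathfrak f$ ([B2], Theorems 2.5 and 5.3). This result was later applied to vector fields on a torus [BF], and Pal [P] extended the classification to all irreducible Harish-Chandra modules.

The proof in [B2] takes the classification of the tops $T$ from [JM], [E] and [B3]. It then builds an enveloping vertex algebra for $\mathfrak g$ and computes relations of degrees 1 and 2 in its simple quotient, using [BB]. A Zariski density argument, based on Shapovalov determinants, lifts these relations to a larger vertex algebra. The other known route is to verify the commutators of the vertex operators one by one, as was done for a subfamily of cocycles in [B1].

We give a direct proof of the whole theorem, for every non-zero level and all cocycle parameters. It uses no vertex algebra theory, no genericity argument and none of the results just mentioned.

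The idea is to treat $L(T)$ as a tensor module on a space of loops. A vector field $\xi$ on the torus moves a loop $t_a=e^{x_a(t_0)}$ with velocity $Q_\xi=(\xi_a-\xi_0x_a')_a$. The Jacobian of $Q_\xi$ is encoded by a first order differential operator $\sigma_\xi=\xi_0D+A_\xi$, where $A_\xi$ is an $N\times N$ matrix. Operators of this shape are what $\mathfrak f$ represents, so we let $\xi$ act by the usual rule "vector field plus Jacobian". The commutation relations then reduce to the chain rule. Normal ordering contributes one extra term. That term is a cocycle of $\mathfrak f$ evaluated on the Jacobians, and the central character of $\mathfrak f$ cancels it. The direction $t_0$ needs no separate treatment.

The closest earlier work is Larsson's [L]. The action on loops, the vector $Q_\xi$ and the normal ordering calculation in Lemma 3.2 are his, and he has trace identities related to Lemma 4.3. He couples the full Jacobian of $\xi$ to currents of $gl_{N+1}$, works with extensions of $\mathcal D$ by a module larger than $\mathcal K$, and does not consider irreducibility. The step added here is to couple currents of $gl_N$ to the Jacobian of $Q_\xi$ instead. This makes the cancellation immediate and produces exactly the irreducible modules. The resulting operators coincide with Billig's (Remark 5.2), so it is the proof that is new. Cancelling a normal ordering term against central charges is familiar from Wakimoto modules [FF] and the chiral de Rham complex [MSV].

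Section 1 fixes notation. Section 2 classifies the tops by an elementary argument. Sections 3 and 4, which are independent of Section 2, construct the action of $\mathfrak g$. Section 5 proves the main theorem.

## 1. Toroidal Lie algebras.

Let $\dot{\mathfrak g}$ be a finite-dimensional simple complex Lie algebra, with invariant form $(\cdot|\cdot)$ normalized so that long roots have square length 2. Fix $N\ge1$. The indices $p,l$ run over $0,\dots,N$, and $a,b$ run over $1,\dots,N$. Put
$$\mathcal R=\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}],\qquad d_p=t_p\frac{\partial}{\partial t_p},\qquad k_p=t_p^{-1}dt_p,$$
$$\mathcal D=\bigoplus_p\mathcal Rd_p,\qquad \mathcal K=\Big(\bigoplus_p\mathcal Rk_p\Big)\Big/d\mathcal R .$$
For $r\in\mathbb Z^N$ we write $t^r=t_1^{r_1}\cdots t_N^{r_N}$.

The Jacobian $J_\xi$ of $\xi=\sum_p\xi_pd_p$ is the matrix with entry $d_p\xi_l$ in row $p$ and column $l$. The chain rule gives
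$$J_{[\xi,\eta]}=\xi(J_\eta)-\eta(J_\xi)+[J_\xi,J_\eta].\tag{1.1}$$

Fix $\mu,\nu\in\mathbb C$. The *full toroidal Lie algebra* is the space $\mathfrak g=\mathfrak g(\mu,\nu)=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D$, in which $\mathcal K$ commutes with $(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K$ and
$$[f_1g_1,f_2g_2]=f_1f_2[g_1,g_2]+(g_1|g_2)f_2\,df_1,\tag{1.2}$$
$$[\xi,fg]=\xi(f)g,\qquad[\xi,f_1\,df_2]=\xi(f_1)\,df_2+f_1\,d\xi(f_2),\tag{1.3}$$
$$[\xi,\eta]_{\mathfrak g}=[\xi,\eta]+\mu\operatorname{tr}(J_\xi\,dJ_\eta)+\nu\operatorname{tr}J_\xi\;d\operatorname{tr}J_\eta.\tag{1.4}$$
Here $f,f_i\in\mathcal R$, $g,g_i\in\dot{\mathfrak g}$, and $[\xi,\eta]$ is the bracket of vector fields. Evaluation on monomials shows that the two trace terms are the cocycles $\tau_1,\tau_2$ of [B2].

The degree in $t_0$ defines a decomposition $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$.

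## 2. Bounded modules and their tops.

Let $\chi$ be a non-zero linear functional on the span of the central elements $k_0,\dots,k_N$.

**Definition** ([B2]). The category $\mathcal B_\chi$ consists of the $\mathfrak g$-modules on which

- $d_0,\dots,d_N$ are simultaneously diagonalizable, with finite-dimensional weight spaces;
- each $k_p$ acts by $\chi(k_p)$;
- the real parts of the eigenvalues of $d_0$ are bounded above.

If $\mathcal B_\chi$ contains a non-zero module, then $\chi(k_a)=0$ for $a\ge1$. We recall the reason from [B2]. Take a weight vector $w\neq0$ killed by $\mathfrak g_+$. The elements $X_n=t_0t_a^nd_0$ and $Y_n=t_0^{-1}t_a^{-n}k_a$ satisfy $[X_n,Y_m]=-\delta_{nm}k_a$. Hence $X_nX_{-n}Y_mY_{-m}w=\delta_{nm}\chi(k_a)^2w$ for $n,m>0$. If $\chi(k_a)\ne0$, the vectors $Y_mY_{-m}w$ are linearly independent and have the same weight, which is impossible.

From now on $\chi(k_0)=c\ne0$ and $\chi(k_a)=0$.

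Let $L\in\mathcal B_\chi$ be irreducible. Its weights lie in one coset of $\mathbb Z^{N+1}$. Its *top* $T$ is the eigenspace of $d_0$ whose eigenvalue has the largest real part, so $\mathfrak g_+T=0$. By the Poincaré-Birkhoff-Witt theorem, a $\mathfrak g_0$-submodule $T'\subset T$ generates a $\mathfrak g$-submodule meeting $T$ in $T'$. Thus $T$ is irreducible.

Every proper submodule of $\operatorname{Ind}_{\mathfrak g_0\oplus\mathfrak g_+}^{\mathfrak g}T$ lies in the sum of the lower eigenspaces of $d_0$. The induced module therefore has a unique irreducible quotient $L(T)$, and $L\cong L(T)$. In particular, $L$ is determined by its top.

Consider data $(V,W,h,d,\alpha)$, where $V$ and $W$ are finite-dimensional irreducible modules for $\dot{\mathfrak g}$ and $sl_N$, $h,d\in\mathbb C$ and $\alpha\in\mathbb C^N$. For $N=1$ we take $W=\mathbb C$. Make $W$ a $gl_N$-module by letting the identity matrix $I$ act as $h$. Let $E_{ab}$ be the matrix units.

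**Theorem 2.1.** *The top of an irreducible module in $\mathcal B_\chi$ has the form $T=\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes V\otimes W$ for some data $(V,W,h,d,\alpha)$, where for $w\in V\otimes W$*
$$\begin{aligned}
(t^rk_0)(q^m\otimes w)&=c\,q^{m+r}\otimes w,\qquad (t^rk_a)(q^m\otimes w)=0,\\
(t^rd_0)(q^m\otimes w)&=d\,q^{m+r}\otimes w,\qquad (t^rg)(q^m\otimes w)=q^{m+r}\otimes gw,\\
(t^rd_a)(q^m\otimes w)&=q^{m+r}\otimes\Big(m_a+\alpha_a+\sum_br_bE_{ba}\Big)w .
\end{aligned}\tag{2.1}$$
*The data are unique, except that $\alpha$ may be changed by any element of $\mathbb Z^N$.*

In [B2] this statement is drawn from [JM], [E] and [B3]; see also [GLZ] and [P] for related results. Step 4 below follows the standard reduction to the isotropy algebra of a point, cf. [E], [B3], [XL].

*Proof. Step 1: the weight multiplicities of $T$ are bounded.* Choose $g\in\dot{\mathfrak g}$ with $(g|g)=1$. The element $[t_0t^{-r}g,\,t_0^{-1}t^rg]=k_0-\sum_ar_ak_a$ acts as $c$, so $t_0^{-1}t^rg$ is injective on $T$. Varying $r$, we embed every weight space of $T$ in one fixed weight space of $L$.

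*Step 2: reduction modulo nilpotents.* Let $B\subset\operatorname{End}T$ be the commutative $\mathbb Z^N$-graded algebra generated by all $t^rk_p$. The Lie algebra $\mathfrak g_0$ acts on $B$ by derivations.

Let $y\in B$ have degree zero. Since $[y,[y,X]]=0$ on $T$ for $X\in\mathfrak g_0$, the generalized eigenspaces of $y$ are submodules. So $y$ has a single eigenvalue $\lambda$, and $y-\lambda$ is nilpotent by Step 1.

The nilradical $\mathfrak n$ of $B$ is stable under every derivation $X$. Indeed, if $y^k=0$, then $0=X^k(y^k)\equiv k!\,(Xy)^k$ modulo $yB$. In particular $\mathfrak n$ is graded. Hence $\mathfrak g_0$ acts on the graded algebra $\bar B=B/\mathfrak n$, whose component of degree zero is $\mathbb C$.

*Step 3: the action of $\mathcal K\cap\mathfrak g_0$.* Let $q^r$ denote the image of $c^{-1}t^rk_0$ in $\bar B$. We show that $q^rq^s=q^{r+s}$.

For $\theta\in\mathbb Z^N$, the derivations $X_s=\sum_a\theta_at^sd_a$ satisfy $X_sq^r=(\theta\cdot r)q^{r+s}$. The elements $\lambda_r=q^rq^{-r}$ are scalars, so
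$$0=X_{-s}X_s(q^rq^{-r})=(\theta\cdot r)^2(2\lambda_r-\lambda_{r+s}-\lambda_{r-s}).$$
Thus $2\lambda_r=\lambda_{r+s}+\lambda_{r-s}$ for $r\neq0$. The right side is symmetric in $r$ and $s$, so all $\lambda_r$ with $r\ne0$ are equal. Taking $s=r$ shows that they equal $\lambda_0=1$. Hence $q^r$ is invertible and spans the component of degree $r$ of $\bar B$.

It follows that the logarithmic derivative
$$m\mapsto (q^m)^{-1}X_sq^m=(\theta\cdot m)\,q^{-m}q^{m+s}$$
is additive in $m$. It vanishes at $m=(\theta\cdot s)r+(\theta\cdot r)(-s)$, which gives
$$(\theta\cdot r)(\theta\cdot s)(q^{-r}q^{r+s}-q^s)=0.$$
For $r,s\neq0$ we can choose $\theta$ with $(\theta\cdot r)(\theta\cdot s)\ne0$. So $q^rq^s=q^{r+s}$.

Next, the image of $t^rk_a$ in $\bar B$ is $\lambda q^r$ for some scalar $\lambda$. The bracket $[X_{-r},t^rk_a]$ is a combination of $k_1,\dots,k_N$, so $\lambda(\theta\cdot r)=0$ for all $\theta$. Thus $t^rk_a\in\mathfrak n$ for $r\ne0$, and also for $r=0$ by our choice of $\chi$.

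Finally, the operators $t^rk_0$ are invertible in $B$, being invertible modulo $\mathfrak n$. So $\mathfrak n$ is generated by its elements of degree zero. These are commuting nilpotent operators on a finite-dimensional weight space, so they have a common null vector. The vectors killed by $\mathfrak n$ therefore form a non-zero submodule of $T$, and $\mathfrak n=0$. We conclude that $t^rk_a$ acts as zero and that the operators $q^r=c^{-1}t^rk_0$ make $T$ a graded module over $\mathcal R_N=\mathbb C[t_1^{\pm1},\dots,t_N^{\pm1}]$.

*Step 4: the fibre at a point.* Put $\mathcal D_N=\operatorname{Der}\mathcal R_N$ and $\mathfrak a=\dot{\mathfrak g}\oplus\mathbb Cd_0$. The quotient of $\mathfrak g_0$ by the span of the $t^rk_a$ is $\mathcal D_N\ltimes\mathcal R_N\otimes(\mathfrak a\oplus\mathbb Ck_0)$.

Let $\mathfrak m\subset\mathcal R_N$ be the ideal generated by the elements $y_a=t_a-1$. The subalgebra $\mathfrak s=\mathfrak m\mathcal D_N\ltimes(\mathcal R_N\otimes\mathfrak a)$ preserves $\mathfrak mT$, so it acts on $U=T/\mathfrak mT$. Each weight space of $T$ maps isomorphically onto $U$. Fix a weight $\alpha$ of $(d_1,\dots,d_N)$ on $T$, and write $q^m\otimes w$ for the vector of weight $\alpha+m$ lying over $w\in U$. Since $t^rd_a=d_a+(t^r-1)d_a$, we have
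$$\begin{aligned}(t^rd_a)(q^m\otimes w)&=q^{m+r}\otimes\big(m_a+\alpha_a+(t^r-1)d_a\big)w,\\ (t^rX)(q^m\otimes w)&=q^{m+r}\otimes(t^rX)w,\qquad X\in\mathfrak a.\end{aligned}\tag{2.2}$$
In particular, $U$ is a finite-dimensional irreducible $\mathfrak s$-module.

Let $\partial_a=\partial/\partial t_a$ and $\varepsilon=\sum_ay_a\partial_a\in\mathfrak s$. If $P$ is a monomial of degree $k\geq1$ in the $y_a$, then $[\varepsilon,P\partial_a]=(k-1)P\partial_a$. As $\operatorname{ad}\varepsilon$ has finitely many eigenvalues on $\operatorname{End}U$, there is a $k$ such that $P\partial_a$ kills $U$ whenever $\deg P\ge k$. For $f\in\mathfrak m$ and $X\in\mathfrak a$ we have
$$[P\partial_a,y_af\partial_a]-[y_aP\partial_a,f\partial_a]=2Pf\partial_a,\qquad[f\partial_1,y_1X]=fX.$$
So $\mathfrak m^{k+1}\mathcal D_N$ and $\mathfrak m^{k+1}\otimes\mathfrak a$ kill $U$.

Modulo these subspaces, the ideal $\mathfrak s_+=\mathfrak m^2\mathcal D_N+\mathfrak m\otimes\mathfrak a$ is spanned by eigenvectors of $\operatorname{ad}\varepsilon$ with positive eigenvalues. It therefore kills an eigenvector of $\varepsilon$ in $U$ whose eigenvalue has maximal real part. By irreducibility it kills $U$.

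Now $\mathfrak s/\mathfrak s_+\cong gl_N\oplus\dot{\mathfrak g}\oplus\mathbb Cd_0$, with $y_b\partial_a\mapsto E_{ba}$ and hence $(t^r-1)d_a\mapsto\sum_br_bE_{ba}$. So $U=V\otimes W$, with $I$ and $d_0$ acting by scalars $h$ and $d$, and (2.2) becomes (2.1). The module $U$ determines $(V,W,h,d)$, and $\alpha$ is an arbitrary weight of $T$. ∎

## 3. Fock spaces and the twisted Virasoro-affine algebra.

### 3.1. Differential polynomials.

Let $\mathcal P$ be the polynomial algebra over $\mathcal R$ in the variables $x_a',x_a'',\dots$. Let $D:P\mapsto P'$ be its derivation with
$$t_0'=t_0,\qquad t_a'=x_a't_a,\qquad(x_a^{(k)})'=x_a^{(k+1)}.$$
One should think of $t_a=e^{x_a}$ as a function of $t_0$.

For a row vector $Q\in\mathcal P^N$, let $\delta_Q$ be the derivation of $\mathcal P$ with
$$\delta_Qt_0=0,\qquad\delta_Qt_a=Q_at_a,\qquad\delta_Qx_a^{(k)}=Q_a^{(k)}.$$
This is the evolutionary vector field with characteristic $Q$, in the terminology of [O]. It commutes with $D$. A derivation commuting with $D$ is determined by its values on $t_0,\dots,t_N$, so
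$$[\delta_Q,\delta_R]=\delta_{\delta_QR-\delta_RQ}.\tag{3.1}$$
We denote the standard basis rows of $\mathcal P^N$ by $e_a$.

### 3.2. The Fock space.

Let $\mathcal S$ be the polynomial algebra in the *oscillators* $u_a(-n),v_a(-n)$, $n>0$. For $\alpha\in\mathbb C^N$ put
$$F=M^+_{Hyp}(\alpha)=\mathcal S\otimes\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}].$$
The oscillators act on $F$ by multiplication. For $n>0$ we also set
$$u_a(n)=n\frac{\partial}{\partial v_a(-n)},\quad v_a(n)=n\frac{\partial}{\partial u_a(-n)},\quad u_a(0)=0,\quad v_a(0)=q_a\frac\partial{\partial q_a}+\alpha_a.$$
Define $t_0(z)=z$, $\;x_a'(z)=\sum_nu_a(n)z^{-n}$ and
$$t_a(z)=q_a\exp\Big(\sum_{n>0}\frac{u_a(-n)}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{u_a(n)}nz^{-n}\Big).$$
These series map $F$ to $F((z))$, their coefficients commute, and $z\frac{d}{dz}t_a(z)=x_a'(z)t_a(z)$. So they extend to an algebra homomorphism
$$P\mapsto P(z)=\sum_nP[n]z^n,\qquad P\in\mathcal P,$$
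which takes $D$ to $z\frac d{dz}$. All the operators $P[n]$ commute with each other, and a given vector is killed by $P[n]$ for $n\ll0$. We write $\int P=P[0]$. Then
$$\int P'=0,\qquad\int P_1P_2=\sum_kP_1[k]P_2[-k].$$

Every infinite sum of operators below is *locally finite*: only finitely many of its terms are non-zero on a given vector. Such a sum may be rearranged, and may be commuted termwise with a fixed operator.

For $Q\in\mathcal P^N$ define the normally ordered vector field
$$\Delta(Q)=\sum_a\Big(\sum_{n\ge0}Q_a[n]\,v_a(n)+\sum_{n<0}v_a(n)\,Q_a[n]\Big).$$
For example, $\Delta(t_0^ne_a)=v_a(n)$. We have
$$[\Delta(Q),P(z)]=(\delta_QP)(z).\tag{3.2}$$
Indeed, for $P=t_p^{\pm1}$ this follows from $[v_a(n),t_b(z)]=\delta_{ab}z^nt_b(z)$. The elements $P$ satisfying (3.2) form a $D$-stable subalgebra, which must then be all of $\mathcal P$.

### 3.3. The twisted Virasoro-affine algebra.

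Let $\dot{\mathfrak f}=\dot{\mathfrak g}\oplus gl_N$, and extend the trace by zero on $\dot{\mathfrak g}$. The twisted Virasoro-affine algebra $\mathfrak f$ is a central extension of $\operatorname{Der}\mathbb C[t_0^{\pm1}]\ltimes\mathbb C[t_0^{\pm1}]\otimes\dot{\mathfrak f}$. We need only its modules with one particular central character $\gamma_0$. Such a module is a space $M$ with operators $L(n)$ and $X(n)$, linear in $X\in\dot{\mathfrak f}$, satisfying
$$\begin{aligned}
[L(n),L(m)]&=(n-m)L(n+m)+\delta_{n,-m}\tfrac{n^3-n}{12}\big(12c(\mu+\nu)-2N\big),\\
[L(n),X(m)]&=-mX(n+m)-\delta_{n,-m}(n^2+n)\big(\tfrac12-\nu c\big)\operatorname{tr}X,\\
[X(n),Y(m)]&=[X,Y](n+m)+\delta_{n,-m}\,n\,\varphi(X,Y),
\end{aligned}\tag{3.3}$$
where, for $g_i\in\dot{\mathfrak g}$ and $A_i\in gl_N$,
$$\varphi(g_1+A_1,g_2+A_2)=c(g_1|g_2)+(1-\mu c)\operatorname{tr}(A_1A_2)-\nu c\operatorname{tr}A_1\operatorname{tr}A_2.$$
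In the notation of [B2], (4.30), the values of $\gamma_0$ are
$$c_{\dot{\mathfrak g}}=c,\qquad c_{sl_N}=1-\mu c,\qquad c_{Hei}=N(1-\mu c)-N^2\nu c,$$
$$c_{VH}=N(\tfrac12-\nu c),\qquad c_{Vir}=12c(\mu+\nu)-2N.$$
We assume that $M$ is *restricted*: each vector is killed by $L(n)$ and $X(n)$ for $n\gg0$.

Shift the zero modes by setting
$$\bar L(n)=L(n)-\tfrac12(\mu+\nu)c\,\delta_{n,0},\qquad\bar X(n)=X(n)+\nu c\operatorname{tr}X\,\delta_{n,0}.\tag{3.4}$$
The third relation in (3.3) keeps its form, and the first two become
$$\begin{aligned}
[\bar L(n),\bar L(m)]&=(n-m)\bar L(n+m)+\delta_{n,-m}\big((\mu+\nu)c\,n^3-N\tfrac{n^3-n}6\big),\\
[\bar L(n),\bar X(m)]&=-m\bar X(n+m)-\delta_{n,-m}\big(\tfrac{n^2+n}2-\nu c\,n^2\big)\operatorname{tr}X.
\end{aligned}\tag{3.5}$$

Define a linear map $\Theta$ from the Lie algebra $\mathcal PD\ltimes(\mathcal P\otimes\dot{\mathfrak f})$ to $\operatorname{End}(F\otimes M)$ by
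$$\Theta(PD)=-\sum_nP[n]\otimes\bar L(n),\qquad\Theta(P\otimes X)=\sum_nP[n]\otimes\bar X(n).$$

### 3.4. Two commutator formulas.

For $i=1,2$, let $\sigma_i=f_iD+A_i+g_i$ with $f_i\in\mathcal P$, $A_i\in\mathcal P\otimes gl_N$ and $g_i\in\mathcal P\otimes\dot{\mathfrak g}$. Put
$$\begin{aligned}\kappa(\sigma_1,\sigma_2)=\sum_k\Big(&k\operatorname{tr}\big(A_1[k]A_2[-k]\big)+\tfrac{k^2+k}2f_1[k]\operatorname{tr}A_2[-k]\\&-\tfrac{k^2-k}2\operatorname{tr}A_1[k]\,f_2[-k]-N\tfrac{k^3-k}6f_1[k]f_2[-k]\Big).\end{aligned}\tag{3.6}$$
This is a form of the Kac-Peterson cocycle on first order differential operators, cf. [KP], [ACKP]. It occurs in the next two lemmas with opposite signs.

**Lemma 3.1.**
$$\begin{aligned}[\Theta(\sigma_1),\Theta(\sigma_2)]={}&\Theta([\sigma_1,\sigma_2])+\kappa(\sigma_1,\sigma_2)+c\int(g_1'|g_2)\\&+\mu c\int\big(f_1'f_2''+\operatorname{tr}(A_1A_2')\big)+\nu c\int(f_1'+\operatorname{tr}A_1)(f_2'+\operatorname{tr}A_2)'.\end{aligned}$$

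*Proof.* The operators $P[n]$ commute, so the commutator is computed from (3.3) and (3.5) as if they were scalars. The non-central terms give $\Theta([\sigma_1,\sigma_2])$. The central terms not containing $c$ give (3.6). Those containing $c$ give the three integrals, since $\int P_1^{(i)}P_2^{(j)}=\sum_kk^i(-k)^jP_1[k]P_2[-k]$. ∎

**Lemma 3.2** (cf. [L], Appendix). *Suppose that $Q,R\in\mathcal P^N$ satisfy $\delta_SQ=SA_1-f_1S'$ and $\delta_SR=SA_2-f_2S'$ for all $S\in\mathcal P^N$. Then*
$$[\Delta(Q),\Delta(R)]=\Delta(\delta_QR-\delta_RQ)-\kappa(f_1D+A_1,\,f_2D+A_2).$$

*Proof.* We use double indices $i=(a,m)$ and $j=(b,n)$, and write $i\ge0$ or $i<0$ according to the sign of $m$. Put $v_i=v_a(m)$, $Q^i=Q_a[m]$ and $Q^i_j=[v_j,Q^i]$, and likewise for $R$. By (3.2) and the hypothesis,
$$Q^i_j=(A_1-nf_1I)_{ba}[m-n],\qquad R^j_i=(A_2-mf_2I)_{ab}[n-m],\qquad\sum_jR^jQ^i_j=(\delta_RQ)^i.$$
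Since the $v_i$ commute with each other, we also have
$$[\Delta(Q),R^j]=(\delta_QR)^j,\qquad[\Delta(Q),v_j]=-\sum_{i\ge0}Q^i_jv_i-\sum_{i<0}v_iQ^i_j.$$
Therefore $[\Delta(Q),\Delta(R)]-\Delta(\delta_QR)$ equals
$$-\sum_{i,j\ge0}R^jQ^i_jv_i-\sum_{i<0\le j}R^jv_iQ^i_j-\sum_{j<0\le i}Q^i_jv_iR^j-\sum_{i,j<0}v_iQ^i_jR^j.$$
Reading the factors from right to left shows that each double sum is locally finite. Move $v_i$ to the left in the second sum and to the right in the third. The resulting sums are again locally finite, and we obtain
$$-\Delta(\delta_RQ)-\Big(\sum_{j<0\le i}-\sum_{i<0\le j}\Big)Q^i_jR^j_i.$$

Put $k=m-n$. The sum of $Q^i_jR^j_i$ over $a$ and $b$ is
$$\operatorname{tr}\big((A_1-nf_1I)[k]\,(A_2-mf_2I)[-k]\big).$$
For fixed $k>0$, the sums of $1,\,-n,\,-m,\,mn$ over $n<0\le m$ are
$$k,\qquad\tfrac{k^2+k}2,\qquad-\tfrac{k^2-k}2,\qquad-\tfrac{k^3-k}6.$$
For fixed $k<0$, the sums over $m<0\le n$ are the negatives of the same four polynomials. This gives (3.6). ∎

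## 4. The action of the toroidal Lie algebra.

To a vector field $\xi=\sum_p\xi_pd_p$ we attach a row $Q_\xi$, an $N\times N$ matrix $A_\xi$, an operator $\sigma_\xi$ and an element $\beta_\xi\in\mathcal P$:
$$(Q_\xi)_a=\xi_a-\xi_0x_a',\qquad(A_\xi)_{ab}=d_a\xi_b-(d_a\xi_0)x_b',$$
$$\sigma_\xi=\xi_0D+A_\xi,\qquad\beta_\xi=\sum_ax_a''\,d_a\xi_0.$$

**Theorem 4.1.** *Let $M$ be a restricted $\mathfrak f$-module with central character $\gamma_0$. Then $F\otimes M$ is a $\mathfrak g(\mu,\nu)$-module under*
$$\rho(f_1\,df_2)=c\int f_1f_2',\qquad\rho(fg)=\Theta(f\otimes g),\qquad\rho(\xi)=\Delta(Q_\xi)+\Theta(\sigma_\xi)-\mu c\int\beta_\xi.\tag{4.1}$$

After Lemmas 3.1 and 3.2, only calculus in the commutative algebra $\mathcal P$ remains. Directly from the definitions,
$$\delta_SQ_\xi=SA_\xi-\xi_0S',\qquad S\in\mathcal P^N.\tag{4.2}$$
This is the sense in which $\sigma_\xi$ is the Jacobian of $Q_\xi$.

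Write $\delta_\xi=\delta_{Q_\xi}$, and let it act on $\mathcal PD\ltimes(\mathcal P\otimes\dot{\mathfrak f})$ through the coefficients. The derivation $\tilde\xi=\delta_\xi+\xi_0D$ of $\mathcal P$ restricts to $\xi$ on $\mathcal R$, as one sees on the generators $t_p$. Since $\delta_\xi$ commutes with $D$,
$$\delta_\xi(P_1P_2')=\tilde\xi(P_1)P_2'+P_1\tilde\xi(P_2)'-(\xi_0P_1P_2')',\qquad P_1,P_2\in\mathcal P.\tag{4.3}$$

**Lemma 4.2.** *For $\xi,\eta\in\mathcal D$,*
$$Q_{[\xi,\eta]}=\delta_\xi Q_\eta-\delta_\eta Q_\xi,\qquad\sigma_{[\xi,\eta]}=\delta_\xi\sigma_\eta-\delta_\eta\sigma_\xi+[\sigma_\xi,\sigma_\eta].$$

*Proof.* The coefficient of $D$ in the second identity is the equality $[\xi,\eta]_0=\tilde\xi(\eta_0)-\tilde\eta(\xi_0)$. The same equality gives $[\tilde\xi,\tilde\eta]=[\delta_\xi,\delta_\eta]+[\xi,\eta]_0D$. Applying this to $t_a$ and using (3.1), we get the first identity.

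By (4.2), $\delta_{e_a}Q_\xi=e_aA_\xi$. Hence (3.1) and (4.2) give
$$\delta_{e_a}\delta_\xi Q_\eta=\delta_\xi(e_aA_\eta)+\delta_{e_aA_\xi}Q_\eta=e_a\big(\delta_\xi A_\eta+A_\xi A_\eta-\eta_0A_\xi'\big).$$
So applying $\delta_{e_a}$ to the first identity yields row $a$ of
$$A_{[\xi,\eta]}=\delta_\xi A_\eta-\delta_\eta A_\xi+[A_\xi,A_\eta]+\xi_0A_\eta'-\eta_0A_\xi'.$$
This is the matrix part of the second identity. ∎

The next lemma accounts for the cocycles in (1.4). We write $\equiv$ for congruence modulo $D\mathcal P$.

**Lemma 4.3.** *We have $\operatorname{tr}J_\xi=\xi_0'+\operatorname{tr}A_\xi$ and*
$$\operatorname{tr}(J_\xi J_\eta')\equiv\xi_0'\eta_0''+\operatorname{tr}(A_\xi A_\eta')+\beta_{[\xi,\eta]}-\delta_\xi\beta_\eta+\delta_\eta\beta_\xi.$$

*Proof.* We pass to a frame whose first vector is tangent to the loop. Let $x'$ be the row $(x_a')$ and $\pi_\xi$ the column $(d_a\xi_0)$, so that $\beta_\xi=x''\pi_\xi$. Since $\tilde\xi(x_a')=\xi_a'-\xi_0'x_a'$, matrix multiplication gives
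$$\tilde J_\xi:=GJ_\xi G^{-1}=\begin{pmatrix}\xi_0'&\tilde\xi(x')\\ \pi_\xi&A_\xi\end{pmatrix},\qquad\text{where}\quad G=\begin{pmatrix}1&x'\\0&I\end{pmatrix}.$$
Taking the trace proves the first claim.

Next, $\tilde J_\eta'=G\big(J_\eta'+[G^{-1}G',J_\eta]\big)G^{-1}$, so
$$\operatorname{tr}(J_\xi J_\eta')=\operatorname{tr}(\tilde J_\xi\tilde J_\eta')+\operatorname{tr}\big(G^{-1}G'[J_\xi,J_\eta]\big).$$
The only non-zero block of $G^{-1}G'$ is $x''$, in the upper right corner. Using (1.1) in the last term, we find
$$\operatorname{tr}(J_\xi J_\eta')=\xi_0'\eta_0''+\operatorname{tr}(A_\xi A_\eta')+\beta_{[\xi,\eta]}+\big(\tilde\xi(x')\pi_\eta'-x''\xi(\pi_\eta)\big)+\big(\tilde\eta(x')'\pi_\xi+x''\eta(\pi_\xi)\big).$$
By (4.3), $\delta_\xi\beta_\eta\equiv x''\xi(\pi_\eta)+\tilde\xi(x')'\pi_\eta$. So the two expressions in large parentheses are congruent to $-\delta_\xi\beta_\eta$ and $\delta_\eta\beta_\xi$, the first after an integration by parts. ∎

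*Proof of Theorem 4.1.* The map $\rho$ is well defined on $\mathcal K$ because $\int f'=0$. The operators $\int P$ commute with each other and with every $\Theta(\sigma)$. Thus $\rho(\mathcal K)$ commutes with $\rho(\mathcal K)$ and $\rho(\mathcal R\otimes\dot{\mathfrak g})$. By (3.2),
$$\Big[\Delta(Q),\int P\Big]=\int\delta_QP,\qquad[\Delta(Q),\Theta(\sigma)]=\Theta(\delta_Q\sigma).$$

Relation (1.2) is a special case of Lemma 3.1. The same lemma gives
$$[\rho(\xi),\rho(fg)]=\Theta\big((\delta_\xi f+\xi_0f')\otimes g\big)=\rho(\xi(f)g).$$
The second relation in (1.3) is obtained by integrating (4.3).

It remains to check (1.4). By (4.2), Lemma 3.2 applies to $Q_\xi$ and $Q_\eta$. Its term $-\kappa(\sigma_\xi,\sigma_\eta)$ cancels the term $\kappa(\sigma_\xi,\sigma_\eta)$ of Lemma 3.1. Using Lemma 4.2, we are left with
$$\begin{aligned}[\rho(\xi),\rho(\eta)]={}&\Delta(Q_{[\xi,\eta]})+\Theta(\sigma_{[\xi,\eta]})+\nu c\int(\xi_0'+\operatorname{tr}A_\xi)(\eta_0'+\operatorname{tr}A_\eta)'\\&+\mu c\int\big(\xi_0'\eta_0''+\operatorname{tr}(A_\xi A_\eta')-\delta_\xi\beta_\eta+\delta_\eta\beta_\xi\big).\end{aligned}$$
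By Lemma 4.3 this equals
$$\rho([\xi,\eta])+\mu c\int\operatorname{tr}(J_\xi J_\eta')+\nu c\int\operatorname{tr}J_\xi\,(\operatorname{tr}J_\eta)'=\rho([\xi,\eta]_{\mathfrak g}).$$
This proves the theorem. ∎

## 5. The irreducible modules in category $\mathcal B_\chi$.

Let $L_{\mathfrak f}(V,W,h_{Hei},h_{Vir},\gamma_0)$ be the irreducible highest weight $\mathfrak f$-module with central character $\gamma_0$ generated by $V\otimes W$. On this subspace the positive modes vanish, the zero modes of $\dot{\mathfrak g}\oplus sl_N$ act in the given way, $I(0)=h_{Hei}$ and $L(0)=h_{Vir}$. By the Poincaré-Birkhoff-Witt theorem, $L(0)$ is diagonalizable with eigenvalues in $h_{Vir}+\mathbb Z_{\ge0}$ and finite-dimensional eigenspaces. The lowest eigenspace is $V\otimes W$. In particular, the module is restricted.

**Theorem 5.1** ([B2], Theorems 2.5 and 5.3). *Let $\mu,\nu\in\mathbb C$ and $\chi=(c,0,\dots,0)$ with $c\ne0$.*

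*(a) For any data $(V,W,h,d,\alpha)$, formulas (2.1) define an irreducible $\mathfrak g_0$-module $T$, the module $L(T)$ belongs to $\mathcal B_\chi$, and*
$$L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\mathfrak f}(V,W,h_{Hei},h_{Vir},\gamma_0),$$
*where $\mathfrak g(\mu,\nu)$ acts by (4.1) and*
$$h_{Hei}=h-N\nu c,\qquad h_{Vir}=-d+\tfrac12(\mu+\nu)c.$$

*(b) Every irreducible module in $\mathcal B_\chi$ is of this form. The isomorphism classes correspond bijectively to the data $(V,W,h,d,\alpha)$ with $\alpha\in\mathbb C^N/\mathbb Z^N$.*

*Proof.* Let $M=L_{\mathfrak f}(V,W,h_{Hei},h_{Vir},\gamma_0)$. By Theorem 4.1, $F\otimes M$ is a $\mathfrak g$-module. By (3.4), our choice of $h_{Hei}$ and $h_{Vir}$ means that $\bar I(0)=h$ and $-\bar L(0)=d$ on $V\otimes W$. From (4.1) we read off
$$\rho(k_0)=c,\qquad\rho(t_0^nk_a)=c\,u_a(n),\qquad\rho(t_0^nd_a)=v_a(n),\tag{5.1}$$
$$\rho(d_0)=-\sum_a\sum_{n>0}\big(u_a(-n)v_a(n)+v_a(-n)u_a(n)\big)-\bar L(0).$$
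The double sum is the degree operator of $\mathcal S$, where $u_a(-n)$ and $v_a(-n)$ have degree $n$. So $F\otimes M$ belongs to $\mathcal B_\chi$, and its highest $d_0$-eigenspace is $\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes V\otimes W$.

We compute the action on $q^m\otimes w$, for any $w\in M$, modulo terms divisible by an oscillator. Modulo such terms, $P(z)q^m$ is obtained by the substitution $t_0\mapsto z$, $t_a\mapsto q_a$, $x_a^{(k)}\mapsto0$. In $\Delta(Q)$ only the summands $Q_a[0]v_a(0)$ contribute. Hence
$$\begin{aligned}
t_0^nt^rk_0:&\quad q^m\otimes w\mapsto c\,\delta_{n,0}\,q^{m+r}\otimes w,\\
t_0^nt^rk_a:&\quad q^m\otimes w\mapsto0,\\
t_0^nt^rg:&\quad q^m\otimes w\mapsto q^{m+r}\otimes g(n)w,\\
t_0^nt^rd_0:&\quad q^m\otimes w\mapsto-q^{m+r}\otimes\bar L(n)w,\\
t_0^nt^rd_a:&\quad q^m\otimes w\mapsto q^{m+r}\otimes\Big(\delta_{n,0}(m_a+\alpha_a)+\sum_br_b\bar E_{ba}(n)\Big)w.
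\end{aligned}\tag{5.2}$$

Let $Z\subset F\otimes M$ be a non-zero submodule. Since $c\ne0$, (5.1) shows that $Z$ is stable under multiplication by each oscillator, under differentiation in each oscillator, and under the operators $v_a(0)$. Therefore
$$Z=\bigoplus_m\mathcal Sq^m\otimes M_m$$
for some subspaces $M_m\subset M$. In particular, $Z$ is preserved when we discard the terms divisible by an oscillator. The first line of (5.2) now shows that $M_m$ does not depend on $m$. The last three lines show that it is an $\mathfrak f$-submodule. So $M_m=M$, and $F\otimes M$ is irreducible.

For $n=0$ and $w\in V\otimes W$ nothing is discarded in (5.2), because $\mathfrak g_0$ preserves the top. In this case (5.2) is exactly (2.1). Thus $T$ is the top of the irreducible module $F\otimes M$, which proves (a). Part (b) follows from (a) and Theorem 2.1, since an irreducible module is determined by its top. ∎

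**Remark 5.2.** The action (4.1) is the vertex operator action of [B2]. That paper uses the elements
$$t_0^jt^r\tilde d_a=t_0^jt^r(d_a-\nu r_ak_0),\qquad t_0^jt^r\tilde d_0=t_0^jt^r\big(-d_0+(\mu+\nu)(j+\tfrac12)k_0\big).$$
Let $Y=t^r(z)$, which is the lattice vertex operator $Y(e^{ru},z)$. Write $u_a,v_a,g,E_{ab}$ for the fields $\sum_nu_a(n)z^{-n-1}$ and so on, and put $\omega_{\mathfrak f}=\sum_nL(n)z^{-n-2}$. Then $x_a'(z)=zu_a$, $\;x_a''(z)=zu_a+z^2\partial_zu_a$ and $\partial_zY=\sum_ar_au_aY$. Substituting these in (4.1) gives
$$\sum_j\rho(t_0^jt^rk_0)z^{-j}=cY,\qquad\sum_j\rho(t_0^jt^rk_a)z^{-j-1}=c\,u_aY,\qquad\sum_j\rho(t_0^jt^rg)z^{-j-1}=gY,$$
$$\sum_j\rho(t_0^jt^r\tilde d_a)z^{-j-1}={:}v_aY{:}+\sum_br_bE_{ba}Y,$$
$$\sum_j\rho(t_0^jt^r\tilde d_0)z^{-j-2}=\sum_a{:}v_a(u_aY){:}+\omega_{\mathfrak f}Y+\sum_{a,b}r_au_bE_{ab}Y+\mu c\sum_ar_a(\partial_zu_a)Y.$$
For the Virasoro field $\omega_{Hyp}=\sum_a{:}u_av_a{:}$ one has
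$${:}\omega_{Hyp}Y{:}=\sum_a{:}v_a(u_aY){:}+\sum_ar_a(\partial_zu_a)Y.$$
So the five series above are formulas (4.25)–(4.29) of [B2].

For completeness we include the factorization at generic level, which follows by the Sugawara construction just as in [B2]. Let $h^\vee$ be the dual Coxeter number of $\dot{\mathfrak g}$, and let $\Omega_V,\Omega_W$ be the Casimir eigenvalues on $V$ and $W$. For $N=1$, omit everything that refers to $sl_N$.

**Corollary 5.3** ([B2], Theorem 5.4). *Suppose in addition that $c\ne-h^\vee$, $c_{sl_N}\ne-N$ and $c_{Hei}\neq0$. Then*
$$L(T)\cong M^+_{Hyp}(\alpha)\otimes L_{\widehat{\dot{\mathfrak g}}}(V,c)\otimes L_{\widehat{sl}_N}(W,c_{sl_N})\otimes L_{Hei}(h_{Hei},c_{Hei})\otimes L_{Vir}(h'_{Vir},c'_{Vir}).$$
*The last four factors are irreducible highest weight modules for the two affine algebras, the Heisenberg algebra and the Virasoro algebra, and*
$$c'_{Vir}=c_{Vir}-\frac{c\dim\dot{\mathfrak g}}{c+h^\vee}-\frac{c_{sl_N}(N^2-1)}{c_{sl_N}+N}-\Big(1-\frac{12c_{VH}^2}{c_{Hei}}\Big),$$
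$$h'_{Vir}=h_{Vir}-\frac{\Omega_V}{2(c+h^\vee)}-\frac{\Omega_W}{2(c_{sl_N}+N)}-\frac{h_{Hei}(h_{Hei}-2c_{VH})}{2c_{Hei}}.$$
*The character of $L(T)$ is therefore the product of the characters of the five factors.*

*Proof.* On the product of the last four factors, let $\omega_{\mathfrak f}$ be the sum of four Virasoro fields: the two Sugawara fields ([K], §12.8), the field $\frac1{2c_{Hei}}{:}I(z)^2{:}+\frac{c_{VH}}{c_{Hei}}\partial_zI(z)$ of [ACKP], and the field of the last factor. The central charges and lowest weights of the first three are the terms subtracted above. We obtain an $\mathfrak f$-module with central character $\gamma_0$ and highest weight data $(V,W,h_{Hei},h_{Vir})$. Any $\mathfrak f$-submodule is stable under the currents, hence under each of the four Virasoro fields. So the module is irreducible and equals $L_{\mathfrak f}(V,W,h_{Hei},h_{Vir},\gamma_0)$. Now apply Theorem 5.1. ∎
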